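\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\calt}{\mathcal T}
\newcommand{\calh}{\mathcal H}
\newcommand{\fra}{\mathfrak a}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dn}{\nabla_{\mathsf n}}
\title{Well-posedness of the free boundary problem of low Mach number magnetohydrodynamic flows in $H^s$, $s>\frac n2+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the free boundary problem for heat-conducting low Mach number magnetohydrodynamic flows is locally well-posed in the sense of Hadamard in every dimension $n\geq2$. The surface, the velocity, its divergence and the magnetic field are taken in $H^s$, where $s>\frac n2+1$ is any real number, subject to the Taylor sign condition and the compatibility conditions. The curvature of the surface may be unbounded. We also prove that higher regularity persists, which gives a blow up criterion. This extends a theorem of R. Zhang, who obtained a priori estimates for smooth solutions at integer orders $r\geq[\frac n2]+3$.
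\end{abstract}

\section{Introduction}

A drop of inviscid, perfectly conducting and heat-conducting fluid, moving in vacuum at vanishing Mach number, obeys the magnetohydrodynamic (MHD) system \cite{JJLX,Zhang}
\begin{equation}\label{eq:LM}
\begin{aligned}
&\calt^{-1}D_tv-B^k\partial_kB+\partial q=0,\\
&D_tB-B^k\partial_kv+(\divg v)B=0,\qquad\divg B=0,\\
&D_t\calt=\calt\divg v,\qquad\divg v=\Delta\calt
\end{aligned}
\qquad\text{in }\mathcal D_t.
\end{equation}
The unknowns are the bounded domain $\mathcal D_t\subset\mathbb R^n$, $n\geq2$, the velocity $v$, the magnetic field $B$, the temperature $\calt>0$ and the total pressure $q$. We have written $D_t=\partial_t+v^k\partial_k$. With $N$ the outer unit normal, the boundary and initial conditions are
\begin{gather}
\partial\mathcal D_t\text{ has normal velocity }v\cdot N,\qquad B\cdot N=0,\quad\calt=1,\quad q=0\quad\text{on }\partial\mathcal D_t,\label{eq:BC}\\
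(\mathcal D_t,v,B,\calt)|_{t=0}=(\mathcal D_0,v_0,B_0,\calt_0).\label{eq:IC}
\end{gather}
The divergence of the first equation gives
\begin{equation}\label{eq:press}
-\divg(\calt\partial q)=D_t\divg v+\partial_iv^k\partial_kv^i-\partial_i(\calt B^k)\partial_kB^i.
\end{equation}
Since $D_t\divg v=D_t\Delta\calt$ can be expressed by spatial derivatives, the data determine the initial pressure. We assume that it satisfies the Taylor sign condition $-\partial_Nq>0$.

For $B=0$ and $\calt=1$ this is the free boundary Euler problem. Wu \cite{Wu} solved it locally in time for irrotational flows. With vorticity, a priori estimates are due to Christodoulou and Lindblad \cite{CLin}, and existence to Lindblad \cite{Lind} and Coutand and Shkoller \cite{CShk}; see also \cite{SZ}. The regularity was lowered in \cite{WZZZ}, and Ifrim, Pineau, Tataru and Taylor \cite{IPTT1} reached the whole range $s>\frac n2+1$. For incompressible MHD, that is $\calt=1$, Hao and Luo \cite{HLuo} proved a priori estimates and Gu and Wang \cite{GWang} constructed solutions. Well-posedness for $s>\frac n2+1$ is proved in \cite{IPTT2} under the additional condition $B^k\partial_k(v,B)\in H^{s-1/2}$. Hao and Yang \cite{HYang} recently removed this condition for $n=3$, $\frac52<s<4$ and domains diffeomorphic to a ball.

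Less is known when the temperature varies. For $B=0$, the problem without boundary is studied in \cite{FLiao}, and Luo and Zeng \cite{LZeng} obtained a priori estimates of order $n+2$ for (\ref{eq:LM})--(\ref{eq:IC}) with $n=2,3$. Gu and Wang \cite{GWang2} constructed solutions of the Euler--Fourier system with a Neumann condition for the temperature and justified the low Mach number limit. The work closest to ours is that of Zhang \cite{Zhang}, which treats the full problem (\ref{eq:LM})--(\ref{eq:IC}). Its main theorem bounds, for a smooth solution assumed to exist, an energy of integer order $r\geq[\frac n2]+3$. This energy contains $r-1$ material derivatives of $\divg v$ in $H^1$, and the time interval depends also on initial pointwise bounds for the curvature, $\partial^2q$ and $\partial D_tq$. A blow up criterion for $n=3$ is given there as well.

Here we prove existence, uniqueness and continuous dependence, together with the energy bound, for all $n\geq2$ and all real $s>\frac n2+1$.

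\subsection{Main results}

As in \cite{SZ,IPTT1}, we write the free surface as a graph over a smooth one.

\begin{definition}
A reference domain is a smooth bounded connected domain $\Omega$ with a smooth outward vector field $\nu$ along $\Gamma=\partial\Omega$, such that $(y,\tau)\mapsto y+\tau\nu(y)$ embeds $\Gamma\times[-1,1]$ in $\mathbb R^n$. For a function $h$ on $\Gamma$ let
\[
\xi(y)=y+h(y)\nu(y),\qquad\Phi=\mathsf E\xi,
\]
where $\mathsf E$ is the harmonic extension to $\Omega$. If $|h|<1$ and $\Lip(\Phi-\id)<1$, then $h$ describes the domain $\Phi(\Omega)$. Functions on $\Phi(\Omega)$ are identified with their pull-backs by $\Phi$.
\end{definition}
Every bounded connected domain with $H^s$ boundary, $s>\frac n2+1$, can be described in this way. Indeed, fix a smooth transversal field $\nu$ and approximate the boundary by smooth hypersurfaces $\Gamma$. Then $h\to0$ in $C^{1,1/4}$, while the Schauder constants of $\Omega$ stay bounded.

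Let $\Vert\cdot\Vert_\mu$ and $|\cdot|_\mu$ be the norms of $H^\mu(\Omega)$ and $H^\mu(\Gamma)$. The spaces with Dirichlet condition are
\[
\calh^\mu=H^\mu\cap H_0^1\quad(\mu\geq1),\qquad\calh^\mu=[L^2,H^1_0]_\mu\quad(0\leq\mu\leq1),\qquad\calh^{\mu}=(\calh^{-\mu})^*\quad(-2\leq\mu<0).
\]
Our energy is
\begin{equation}\label{eq:Es}
\mathcal E_s=|h|_s+\Vert(v,B,\calt)\Vert_s+\sum_{k=1}^{\lceil s/2\rceil}\Vert D_t^k\calt\Vert_{\calh^{s+2-2k}}.
\end{equation}

\begin{definition}\label{def:adm}
The data are admissible of order $s$ if $h_0\in H^s(\Gamma)$ and $v_0,B_0,\calt_0,\divg v_0\in H^s(\Omega)$, if $\divg B_0=0$ and $\divg v_0=\Delta\calt_0$, if $B_0\cdot N=0$ and $\calt_0=1$ on the boundary, and if the derivatives $D_t^k\calt|_{t=0}$ computed from the equations satisfy
\begin{equation}\label{eq:compat}
D_t^k\calt|_{t=0}\in\calh^{s+2-2k},\qquad1\leq k\leq\lceil s/2\rceil.
\end{equation}
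An $H^s$ solution is a solution for which $h,v,B,\calt$ are Lipschitz in $(t,y)$ and $|h|_s+\Vert(v,B,\calt,q,\divg v)\Vert_s$ is bounded.
\end{definition}
We shall see in section \ref{sec:time} that $D_t^k\calt|_{t=0}$ always lies in $H^{s+2-2k}$. So, unless $s-\frac12$ is an even integer, (\ref{eq:compat}) only says that these functions vanish on the boundary whenever they have a trace, and $\mathcal E_s$ is bounded in terms of $|h|_s+\Vert(v,B,\divg v)\Vert_s$. For the exceptional $s$ the last condition involves $\calh^{1/2}=H^{1/2}_{00}$, as it does for the heat equation.

We measure nondegeneracy by the condition
\begin{equation}\tag{N$_\epsilon$}
-\partial_Nq\geq\epsilon\ \text{ on }\Gamma,\qquad\calt\geq\epsilon,\qquad|h|\leq1-\epsilon,\qquad\Lip(\Phi-\id)\leq1-\epsilon.
\end{equation}

\begin{theorem}\label{thm:main}
Let $n\geq2$ and $s>\frac n2+1$. Suppose that the data are admissible of order $s$, satisfy $(\mathrm N_{\epsilon_0})$ for some $\epsilon_0>0$, and have $\mathcal E_s(0)\leq E_0$. Then there are $T,C_0>0$, depending only on $(\Omega,\nu,s,\epsilon_0,E_0)$, such that (\ref{eq:LM})--(\ref{eq:IC}) has a unique $H^s$ solution on $[0,T]$. It satisfies $(\mathrm N_{\epsilon_0/2})$ and
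\begin{equation}\label{eq:mainest}
\sup_{[0,T]}\big(\mathcal E_s+\Vert q\Vert_s\big)+\int_0^T\Vert\partial D_tq\Vert_{L^\infty}dt\leq C_0.
\end{equation}
\end{theorem}
\textbf{Remark. }The order $4$ required in \cite{Zhang} for $n=2,3$ becomes $s>2$ and $s>\frac52$ respectively. For $s$ near $\frac n2+1$ the curvature and $\partial^2q$ need not be bounded, and nothing is assumed on $\partial D_tq$. The threshold is that of the Euler equation, which is ill-posed in $H^{n/2+1}(\mathbb R^n)$, $n=2,3$, by \cite{BLi}. We do not prove an ill-posedness result for (\ref{eq:LM})--(\ref{eq:IC}) itself.\\[2mm]
\textbf{Remark. }There are large admissible data on every smooth domain. Take any smooth $\calt_0>0$ equal to $1$ near the boundary, any smooth tangent solenoidal $B_0$, and $v_0=\partial\calt_0+A(x^1,-x^2,0,\dots,0)$. All $D_t^k\calt|_{t=0}$, $k\geq1$, vanish near the boundary, and Hopf's lemma gives the Taylor sign for large $A$.\\[2mm]
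The second result completes the well-posedness.

\begin{theorem}\label{thm:cont}
The time $T$ in Theorem \ref{thm:main} can be chosen so that the following hold.\\
(i) The quantities in (\ref{eq:Es}) are continuous on $[0,T]$ in the norms appearing there, and $q\in C([0,T];H^s)$.\\
(ii) If a sequence of data as in Theorem \ref{thm:main} converges in these norms, then so do the solutions, uniformly on $[0,T]$.\\
(iii) If the data are also admissible of order $\bar s>s$, then $\mathcal E_{\bar s}$ is bounded on $[0,T]$. In particular, data admissible of every order give a smooth solution.
\end{theorem}

\begin{corollary}\label{cor:buc}
Let $\bar s\geq s>\frac n2+1$. Consider an $H^s$ solution on $[0,T_*)$, $T_*<\infty$, with data admissible of order $\bar s$; thus $|h|_s+\Vert(v,B,\divg v)\Vert_s$ stays bounded as $t\to T_*$. If $(\mathrm N_\epsilon)$ holds on $[0,T_*)$ for some $\epsilon>0$, then the solution extends beyond $T_*$ as an $H^{\bar s}$ solution.
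\end{corollary}
\textbf{Remark. }Unlike the criterion of \cite{Zhang}, this one holds in all dimensions and has no hypothesis on the supremum of the curvature or on $\partial_ND_tq$. It is not of Beale--Kato--Majda type, and so it does not contain that criterion.\\[2mm]
We now explain the proof. A regularization of the full system would change the compatibility conditions. We therefore iterate on the temperature alone: given $\calt$ in Lagrangian coordinates we solve the remaining free boundary problem exactly, and then we solve a linear heat equation. The first step needs no compatibility conditions. In the second, $\partial D_tq$ may be singular at $t=0$, and we recover its integrability with a power weight in time, in the spirit of \cite{PS}.

For the first step we use coordinates which are half a derivative smoother than the surface, as in \cite{WZZZ}, and Alinhac's good unknown \cite{Ali}. In these coordinates $D_t$ and $B^k\partial_k$ still have $H^s$ coefficients (Lemma \ref{lem:V}), so no extra regularity along $B$ is needed; a related property of the harmonic extension of $N$ is used in \cite{HYang}. The idea of smoothing the surface comes from \cite{CShk,GWang}. Our smoothing is by a Robin problem and gains exactly one derivative. This is enough to solve the regularized system, and the errors can still be estimated for every $s>\frac n2+1$.

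\section{Preliminaries}

From now on $s>\frac n2+1$, so that $H^{s-1}(\Omega)$ and $H^{s-3/2}(\Gamma)$ are algebras of bounded functions. For $-1\leq\mu<0$ we let $H^\mu(\Omega)$ be the \emph{dual of} $H^{-\mu}(\Omega)$. The product and composition rules of Appendix \ref{app:A} are often used without mention. A dot denotes a difference or a tangential derivative, never a time derivative.

\subsection{Geometric aspects}

We write $\nabla$, $\nabla\cdot$, $\Delta_y$ for the flat operators on $\Omega$, and keep $\partial=(\nabla\Phi)^{-T}\nabla$, $\divg$, $\curl$ for the Eulerian ones. A vector field acts by $Vf=V^j\nabla_jf$. With $J=\det\nabla\Phi$ and $g=J(\nabla\Phi)^{-1}(\nabla\Phi)^{-T}$ we have
\begin{equation}\label{eq:piola}
J\divg u=\nabla\cdot(J(\nabla\Phi)^{-1}u),\quad J\divg(\calt\partial q)=\nabla\cdot(\calt g\nabla q),\quad[D,\partial_i]=-\partial_i(D\Phi^k)\partial_k
\end{equation}
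for any vector field $D$ in $(t,y)$. Along a solution $D_t=\partial_t+V$ and $B^k\partial_k=X$, where $V,X$ are tangent to $\Gamma$ and $D_t\Phi=v$, $X\Phi=B$.

Let $(P,\zeta)$ be the inverse of $(y,\tau)\mapsto y+\tau\nu(y)$. Given $\xi=y+h\nu$ and a harmonic diffeomorphism $\Phi$, not necessarily equal to $\mathsf E\xi$, define the tangent field $\mathcal Vu$ by
\begin{equation}\label{eq:Vdef}
(\mathcal Vu)\Phi-u\ \text{ is harmonic},\qquad\mathcal Vu=DP(\xi)u\ \text{ on }\Gamma.
\end{equation}
Along a solution $V=\mathcal Vv$ and $X=\mathcal VB$, because $\partial_t\Phi$ is harmonic and $P(\xi)=y$.

\begin{lemma}\label{lem:V}
(i) $\Vert\mathcal Vu\Vert_s\leq C\Vert u\Vert_s$, where $C$ depends on $\Vert\Phi\Vert_{s+1/2}$, $|h|_{s-1/2}$ and $\inf J$.\\
(ii) Let $1<r<\frac32$, $r\leq s-1$, $\Phi=\mathsf E\xi$ and $\Phi'=\mathsf E\xi'$. If $h,h',u,u'$ are bounded in $H^s$ and $J,J'$ are bounded below, then $\Vert\mathcal Vu-\mathcal V'u'\Vert_r\leq C(\Vert u-u'\Vert_r+|h-h'|_r)$.
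\end{lemma}
\textit{Proof: }(i) The formula $V=\mathcal Vu=(\nabla\Phi)^{-1}\{u+\mathsf E(\nabla\Phi\,DP(\xi)u-u)\}$ bounds $V$ in $H^{s-1/2}$. Since $\Phi$ is harmonic,
\[
\nabla\Phi\,\Delta_yV=\Delta_yu-2\nabla V^j\cdot\nabla\nabla_j\Phi.
\]
The right side is bounded in $H^{s-2}$, as $H^{s-3/2}\cdot H^{s-3/2}\subset H^{s-2}$. The trace of $V$ is bounded in $H^{s-1/2}(\Gamma)$, and (i) follows.\\
(ii) The same formula bounds the difference $\dot V$ in $H^{r-1/2}$, and
\[
\nabla\Phi\,\Delta_y\dot V=\Delta_y\dot u-2\nabla\dot V^j\cdot\nabla\nabla_j\Phi-2\nabla V'^j\cdot\nabla\nabla_j\dot\Phi-\nabla\dot\Phi\,\Delta_yV'.
\]
Since $H^{r-3/2}\cdot H^{s-3/2}\subset H^{r-2}$, this bounds $\Delta_y\dot V$ in $\calh^{r-2}$. The trace of $\dot V$ is bounded in $H^{r-1/2}(\Gamma)$. $\Box$\\[2mm]
The Lagrangian label $\ell(t):\Omega\to\Omega$ solves $D_t\ell=0$, $\ell(0)=\id$. It lies in $H^s$ by Lemmas \ref{lem:V} and \ref{lem:hyp}. Passing to Lagrangian coordinates means composing with $\ell^{-1}$. We put $\eta=\Phi\circ\ell^{-1}$ and $\Theta=\calt\circ\ell^{-1}$, keep the letters $v,B,q$ and $G=\partial q$, and form $g$ from $\nabla\eta$. The quantities
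\[
\rho=\calt_0^{-1}\det\nabla\Phi_0,\qquad Y=(\nabla\Phi_0)^{-1}\calt_0B_0
\]
lie in $H^{s-1/2}$ and do not depend on $t$, and $Y$ is tangent to $\Gamma$. The equations for $D_t\calt$ and $D_tB$ give $\det\nabla\eta=\rho\Theta$ and the frozen-in law $\Theta B=Y\eta$. Hence
\begin{gather}
\partial_t\eta=v,\qquad\partial_tv=YB-\Theta G,\qquad\partial_t(\Theta B)=Yv,\qquad G=(\nabla\eta)^{-T}\nabla q,\label{eq:lag}\\
-\nabla\cdot(\Theta g\nabla q)=\rho\,\partial_t^2\Theta+\mathcal R(\mathbf U),\qquad\mathbf U=(\nabla\eta,\nabla v,B,\nabla B,\Theta,\nabla\Theta,\partial_t\Theta),\label{eq:lagq}
\end{gather}
with a smooth function $\mathcal R$. So far we have not used $\divg v=\Delta\calt$. This last equation is equivalent to
\begin{equation}\label{eq:heat}
\rho\,\partial_t\Theta=\nabla\cdot(g\nabla\Theta).
\end{equation}

\subsection{Commutator estimates}

Cover $\Gamma$ by finitely many charts $z=(z',z^n)$, in which $\Omega=\{z^n>0\}$ and $dz'$ is the area element of $\Gamma$. Choose cutoffs $\chi$ supported in the charts with $\sum\chi^2=1$ on $\Gamma$. For small $\tau\in\mathbb R^{n-1}$ and a fixed integer $p>2s+2$ let
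\[
\delta_1f(z)=f(z'+\tau,z^n)-f(z),\qquad\delta=\delta_1^p.
\]
For a family $F=F_\tau$ of functions on a neighborhood of $\operatorname{supp}\chi$ put
\[
[F]_\mu^2=\int_{|\tau|<\tau_0}\Vert F_\tau\Vert_{L^2}^2\,|\tau|^{-2\mu}\,d\mathfrak m,\qquad d\mathfrak m=|\tau|^{1-n}d\tau.
\]
The same notation is used on $\Gamma$. We write $F=A\,O(\mu)$ for $[F]_\mu\leq CA$. Note that
\begin{equation}\label{eq:CS}
\int\Vert F\widetilde F\Vert_{L^1}|\tau|^{-2r}d\mathfrak m\leq[F]_{r+a}[\widetilde F]_{r-a}.
\end{equation}
After localization and extension, Plancherel's theorem gives
\begin{equation}\label{eq:diff}
\int\Vert\delta_1^jf\Vert_b^2\,|\tau|^{-2\mu}d\mathfrak m\leq C\Vert f\Vert_{b+\mu}^2,\qquad b\geq0,\quad0<\mu<j,
\end{equation}
and likewise on $\Gamma$. In particular $\delta f=\Vert f\Vert_\mu O(\mu)$ for $0<\mu\leq s+1$.

\begin{lemma}\label{lem:comm}
Let $\kappa\in\{\frac12,1\}$ and $1<r\leq s-1$. Then
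\begin{align}
\delta(af)-a\,\delta f&=\Vert a\Vert_{s-1+\kappa}\Vert f\Vert_\mu\,O(\mu+\kappa)\quad\text{in }\Omega,&&0<\mu\leq s-1,\label{eq:comm}\\
\delta(af)-a\,\delta f&=|a|_{s-3/2+\kappa}|f|_\mu\,O(\mu+\kappa)\quad\text{on }\Gamma,&&0<\mu\leq s-\tfrac32,\label{eq:commb}
\end{align}
and
\begin{equation}\label{eq:recover}
|\chi f|_{r-1/2}^2\leq C\Vert f\Vert_r\big([\chi\delta f]_r+\Vert f\Vert_{r-1/2}\big),\qquad|\chi f|_r\leq C\big([\chi\delta f|_\Gamma]_r+|f|_{r-1/2}\big).
\end{equation}
\end{lemma}
\textit{Proof: }The left side of (\ref{eq:comm}) is $\sum_{j=1}^p\binom pj\delta_1^ja\,(\delta_1^{p-j}f)(\cdot+j\tau)$. If $j\leq p/2$, use $|\delta_1^ja|\leq C|\tau|^\kappa\Vert a\Vert_{s-1+\kappa}$ and apply (\ref{eq:diff}) to $f$. If $j>p/2$, bound the $L^2$ norm of the term by $C\Vert\delta_1^ja\Vert_{s-1-\mu}\Vert f\Vert_\mu$ and apply (\ref{eq:diff}) to $a$. The proof of (\ref{eq:commb}) is the same. For $w=\chi f$, the Fourier transform in $z'$ gives
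\[
|w|_{r-1/2}^2\leq C\Vert\langle D'\rangle^rw\Vert_{L^2}\Vert\langle D'\rangle^{r-1}\nabla_nw\Vert_{L^2},\qquad\Vert\langle D'\rangle^rw\Vert_{L^2}\leq C([\delta w]_r+\Vert w\Vert_{L^2}).
\]
The latter also holds on $\Gamma$. Commuting $\delta$ with $\chi$ we obtain (\ref{eq:recover}). $\Box$

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Write $f^{(k)}=\partial_t^kf$ in Lagrangian coordinates, and $f_0^{(k)}$ for the initial values computed from the equations. Let
\[
m=\lceil s/2\rceil+1\geq3,\qquad\sigma=s+2-2m\in(-2,0].
\]
Fix $s_0,s_1$ with $\max\{\frac n2+1,2m-4,s-\frac12\}<s_0<s_1<s$, and define $\gamma\in(0,\frac12)$ by $s_1=s-1+2\gamma$. Let $L^2_\gamma$ have the norm $\Vert t^\gamma f\Vert_{L^2(0,T)}$, and put
\[\begin{aligned}
\Vert\Theta\Vert_{\mathbb X}={}&\sum_{k=1}^{m-1}\Vert\Theta^{(k)}\Vert_{L^\infty\calh^{s+2-2k}}+\Vert\rho\Theta^{(m)}\Vert_{L^\infty\calh^\sigma}\\
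&+\Vert\Theta^{(2)}\Vert_{L^2_\gamma\calh^{s-1}}+\sum_{k=3}^m\Vert\Theta^{(k)}\Vert_{L^2_\gamma\calh^{s_1+4-2k}}.
\end{aligned}\]
We look for the temperature in the set
\[
\mathbb K=\{\Theta:\ \Vert\Theta\Vert_{\mathbb X}\leq M,\quad\Theta^{(k)}(0)=\Theta_0^{(k)}\text{ for }0\leq k\leq m-1\}.
\]
Constants $C_0$ depend only on $(\Omega,\nu,s,\epsilon_0,E_0)$, while constants $C$ may also depend on $M$. The letter $c$ stands for positive exponents depending on $s,n$. The time $T\leq1$ is always small in terms of $M$.

For $\Theta\in\mathbb K$ we have $\Theta=1$ on $\Gamma$, $\Theta\geq\epsilon_0/2$ and $\Vert\Theta\Vert_s+\Vert\Theta^{(1)}\Vert_{s-1}\leq C_0$. Put
\[
\lambda(t)=1+\Vert\Theta^{(2)}\Vert_{s-1}+\Vert\Theta^{(3)}\Vert_{s_0-2}.
\]
Since $\gamma<\frac12$, and by interpolation between the two bounds for $\Theta^{(k)}$,
\begin{equation}\label{eq:small}
\Vert\lambda\Vert_{L^1}+\Vert t\lambda\Vert_{L^2}+\sum_{k=3}^m\Vert\Theta^{(k)}\Vert_{L^2_\gamma H^{s_0+4-2k}}\leq CT^c.
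\end{equation}

By a \emph{flow with temperature $\Theta$} we mean an $H^s$ solution of (\ref{eq:LM})--(\ref{eq:IC}) in which the equation $\divg v=\Delta\calt$ is replaced by $\calt=\Theta\circ\ell$. It satisfies (\ref{eq:press}), (\ref{eq:lag}) and (\ref{eq:lagq}). The next two propositions are proved in section \ref{sec:flow}.

\begin{proposition}\label{prop:flow}
For every $\Theta\in\mathbb K$ there is a flow with temperature $\Theta$ on $[0,T]$. It satisfies $(\mathrm N_{\epsilon_0/2})$ and
\[
|h|_s+\Vert(v,B,\ell)\Vert_s\leq C_0,\qquad\Vert q\Vert_s\leq C,\qquad\Vert G\Vert_{s-1/2}+\Vert D_tq\Vert_{s_0}\leq C\lambda.
\]
\end{proposition}
Differences are measured at the order $r=\min\{\frac54,s-1\}$, in the norm
\[
\Vert\dot\Theta\Vert_*=\Vert\dot\Theta^{(1)}\Vert_{L^\infty\calh^r}+\Vert\dot\Theta^{(2)}\Vert_{L^2\calh^{r-1}}+\Vert\rho\dot\Theta^{(2)}\Vert_{L^\infty\calh^{r-2}}.
\]

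\begin{proposition}\label{prop:diff}
Let primes refer to some $\Theta'\in\mathbb K$ and a flow given by Proposition \ref{prop:flow}. Consider any other flow with the same data, whose temperature $\Theta$ has $\Theta^{(2)}\in L^\infty H^{s-2}$, and put $\dot f=f-f'$. Then
\[
\sup_{[0,T]}\big(|\dot h|_r+\Vert(\dot v,\dot B)\Vert_r\big)+\Vert\dot G\Vert_{L^2H^{r-1/2}}\leq CT^c\Vert\dot\Theta\Vert_*,
\]
both in the coordinates $\Phi$ and in Lagrangian coordinates. Here $C$ and $T$ also depend on the bounds for the second flow.
\end{proposition}
In particular $\Theta\in\mathbb K$ determines its flow. In the rest of this section we use Lagrangian coordinates.

\subsection{Estimates of temporal derivatives}\label{sec:time}

We say that $w$ has \emph{loss} $l\geq0$ if $\Vert w\Vert_{s-1-l}\leq C$ on $[0,T]$. By (\ref{eq:prod}), losses add under multiplication as long as their sum is less than $s$. Smooth functions of $\mathbf U$ have loss $0$. Let $\mathbf W=(\nabla\eta,\Theta,\nabla\Theta)$.

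\begin{lemma}\label{lem:time}
Consider the flow with temperature $\Theta\in\mathbb K$.\\
(i) $\mathbf U^{(k)}$ has loss $2k-1$ for $1\leq k\leq m-2$, $\mathbf W^{(k)}$ has loss $2k-2$ for $1\leq k\leq m-1$, and $\nabla q^{(k)}$ has loss $2k$ for $0\leq k\leq m-3$.\\
(ii) $\Vert\nabla\eta^{(k)}\Vert_{L^2_\gamma H^{s+3-2k}}\leq CT^c$ for $3\leq k\leq m$.
\end{lemma}
\textit{Proof: }The components involving $\Theta$ are bounded by $\Vert\Theta\Vert_{\mathbb X}$. The claim for $\nabla\eta^{(k+1)}=\nabla v^{(k)}$ follows from that for $\mathbf U^{(k)}$. By Proposition \ref{prop:flow}, $\mathbf U$ and $\nabla q$ have loss $0$, so $\mathbf U^{(1)}$ has loss $1$ by (\ref{eq:lag}).

Let $1\leq k\leq m-2$, and assume (i) for $\mathbf U^{(j)}$, $j\leq k$, and $\nabla q^{(j)}$, $j<k$. From (\ref{eq:lagq}),
\[
-\nabla\cdot(\Theta g\nabla q^{(k)})=\rho\Theta^{(k+2)}+\mathcal R(\mathbf U)^{(k)}+\nabla\cdot\sum_{j=1}^k\binom kj(\Theta g)^{(j)}\nabla q^{(k-j)},\qquad q^{(k)}|_\Gamma=0.
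\]
The sum has loss $2k-2$, so the last two terms are bounded in $H^{s-2k}$. Moreover $(\Theta G)^{(k)}-\Theta(\nabla\eta)^{-T}\nabla q^{(k)}$ has loss $2k-2$.

If $k\leq m-3$, Lemma \ref{lem:ell} bounds $q^{(k)}$ in $H^{s-2k}$. Then (\ref{eq:lag}) bounds $(v,B)^{(k+1)}$ in $H^{s-1-2k}$, and the induction continues. For every $1\leq k\leq m-2$ the same lemma gives
\[
\Vert(\Theta G)^{(k)}\Vert_{s_0+1-2k}\leq C(1+\Vert\Theta^{(k+2)}\Vert_{s_0-2k}).
\]
Now differentiate $\nabla\eta^{(2)}=Y\nabla B+\nabla Y^j\nabla_jB-\nabla(\Theta G)$ in time $k$ times. As $\nabla B^{(k)}$ is bounded in $H^{s-2k}$ and $Y$ is tangent, (\ref{eq:tangent}) and (\ref{eq:prod}) bound the first two terms in $H^{s-1-2k}$. With (\ref{eq:small}) this proves (ii). $\Box$\\[2mm]
\textbf{Remark. }The same induction, carried out at $t=0$, defines the formal initial derivatives. The only change is that $\Theta^{(k+2)}$, $0\leq k\leq m-3$, is now obtained from (\ref{eq:heat}) before $q^{(k)}$ is computed:
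\[
\Theta^{(k+2)}=\rho^{-1}\nabla\cdot(g\nabla\Theta)^{(k+1)}\in H^{s-2-2k}.
\]
So the formal derivatives obey (i), with bounds that depend only on the $H^s$ norms in Definition \ref{def:adm} and on the nondegeneracy. This proves the assertion made after that definition. For $\Theta\in\mathbb K$, the quantities in (i) take the formal values at $t=0$, since they satisfy the same recursion.\\[2mm]
We write (\ref{eq:heat}) as
\begin{equation}\label{eq:lin}
\rho\,\partial_tu=\nabla\cdot(g_0\nabla u+f),\qquad u|_\Gamma=0,
\end{equation}
where $u=\Theta-1$ and $f=(g-g_0)\nabla\Theta$. The source is measured by
\[
\Vert f\Vert_{\mathbb Y}=\sum_{k=1}^{m-1}\Vert f^{(k)}\Vert_{L^\infty H^{s+1-2k}}+\Vert f^{(2)}\Vert_{L^2_\gamma H^{s-2}}+\sum_{k=3}^m\Vert f^{(k)}\Vert_{L^2_\gamma H^{s_1+3-2k}}.
\]

\begin{lemma}\label{lem:source}
For $\Theta\in\mathbb K$, the function $f=(g-g_0)\nabla\Theta$ satisfies $\Vert f\Vert_{\mathbb Y}\leq C_0+CT^c$. Its initial derivatives $f_0^{(k)}$, $k\leq m-1$, do not depend on $\Theta$, and
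\begin{equation}\label{eq:fjets}
f_0^{(0)}=0,\qquad\Vert f_0^{(1)}\Vert_{s-1}+\sum_{k=2}^{m-1}\Vert f_0^{(k)}\Vert_{s+2-2k}\leq C_0.
\end{equation}
\end{lemma}
\textit{Proof: }Write $f^{(k)}=(g-g_0)\nabla\Theta^{(k)}+\tilde f_k$. Since $\Vert g-g_0\Vert_{s-1}\leq C_0t$, the first terms contribute at most $CT$, by (\ref{eq:grad}). We have $\Vert\tilde f_1\Vert_{s-1}\leq C_0$. For $k\geq2$, $\tilde f_k$ consists of $\nabla\eta^{(k)}$ with a coefficient of loss $0$, and of products with at least two differentiated factors $\mathbf W^{(j)}$. These products have loss $2k-4<s$. The same count for the formal derivatives gives (\ref{eq:fjets}). By Lemma \ref{lem:time},
\[
\Vert\tilde f_2\Vert_{L^\infty H^{s-2}}\leq C,\qquad\Vert\tilde f_k\Vert_{L^2_\gamma H^{s+3-2k}}\leq CT^c\quad(3\leq k\leq m).
\]
This bounds the weighted norms by $CT^c$. Finally, for $2\leq k\leq m-1$, the derivative $\partial_t\tilde f_k=\tilde f_{k+1}-g^{(1)}\nabla\Theta^{(k)}$ has norm at most $CT^c$ in $L^1H^{s+1-2k}$. Hence $\Vert\tilde f_k\Vert_{s+1-2k}\leq C_0+CT^c$. $\Box$

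\subsection{Parabolic estimates}

\begin{lemma}\label{lem:heat}
Let $u$ solve (\ref{eq:lin}) with a given $f$.\\
(i) Suppose $u(0)=\calt_0-1$ and $f^{(k)}(0)=f_0^{(k)}$ for $k\leq m-1$. Then $u^{(k)}(0)=\Theta_0^{(k)}$ for $1\leq k\leq m-1$, and $\Vert1+u\Vert_{\mathbb X}\leq C_0(1+\Vert f\Vert_{\mathbb Y})$.\\
(ii) Suppose that $u$, $f$ and $f^{(1)}$ vanish at $t=0$. Then $\Vert u\Vert_*\leq C_0(\Vert f^{(1)}\Vert_{L^\infty H^{r-1}}+\Vert f^{(2)}\Vert_{L^2H^{r-2}})$.
\end{lemma}
\textit{Proof: }Let $\beta>0$ and $0\leq\gamma<\frac12$. Solutions of $\frac{dw}{dt}+\beta w=F$ satisfy
\begin{equation}\label{eq:ode}
\sup|w|^2+\beta^{1+2\gamma}\Vert w\Vert_{L^2_\gamma}^2\leq C_\gamma\big(|w(0)|^2+\beta^{-1+2\gamma}\Vert F\Vert_{L^2_\gamma}^2\big).
\end{equation}
To see this, rescale to $\beta=1$. The part of $F$ supported in $t<1$ is bounded in $L^1$, and its contribution to $w$ decays exponentially. For the other part use $t^\gamma\leq t_1^\gamma(1+t-t_1)$ for $1\leq t_1\leq t$, and Young's inequality.

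By Lemma \ref{lem:ell}, $-\rho^{-1}\nabla\cdot g_0\nabla$ is positive and self-adjoint in $L^2(\rho\,dy)$ with domain $\calh^2$. Let $\beta_j,e_j$ be its eigenvalues and normalized eigenfunctions. By interpolation and duality, for $0\leq\mu\leq2$,
\begin{equation}\label{eq:spec}
\Vert u\Vert_{\calh^\mu}^2\simeq\sum\beta_j^\mu|\langle\rho u,e_j\rangle|^2,\qquad\Vert F\Vert_{\calh^{-\mu}}^2\simeq\sum\beta_j^{-\mu}|\langle F,e_j\rangle|^2.
\end{equation}
The coefficient $w_j=\langle\rho u,e_j\rangle$ solves $\frac{dw_j}{dt}+\beta_jw_j=\langle\nabla\cdot f,e_j\rangle$, and this equation may be differentiated $m$ times.

(i) By (\ref{eq:compat}), $\calt_0-1$ and $\Theta_0^{(k)}$, $1\leq k\leq m-2$, lie in $\calh^2$. Green's formula and induction give $w_j^{(k)}(0)=\langle\rho\Theta_0^{(k)},e_j\rangle$ for $1\leq k\leq m-1$. Since $\Theta_0^{(m-1)}\in\calh^{\sigma+2}$, we also get $\sum\beta_j^\sigma|w_j^{(m)}(0)|^2\leq C_0$. Apply (\ref{eq:ode}) to $w_j^{(m)}$, multiply by $\beta_j^\sigma$ and sum. As $\sigma+1+2\gamma=s_1+4-2m\in(0,2)$, we obtain from (\ref{eq:spec}) and (\ref{eq:grad}) that
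\[
\Vert\rho u^{(m)}\Vert_{L^\infty\calh^\sigma}+\Vert u^{(m)}\Vert_{L^2_\gamma\calh^{s_1+4-2m}}\leq C_0\big(1+\Vert f^{(m)}\Vert_{L^2_\gamma H^{s_1+3-2m}}\big).
\]
In particular all lower derivatives of $u$ are continuous in $L^2$. The other norms in $\mathbb X$ follow from Lemma \ref{lem:ell}, applied to
\begin{equation}\label{eq:down}
\nabla\cdot(g_0\nabla u^{(k)})=\rho u^{(k+1)}-\nabla\cdot f^{(k)}
\end{equation}
for $k=m-1,\dots,1$ in this order.

(ii) Apply (\ref{eq:ode}) with $\gamma=0$ to $w_j^{(2)}$, multiply by $\beta_j^{r-2}$ and sum. Then use (\ref{eq:down}) with $k=1$. $\Box$

\subsection{Completion of the proof}

We first check that $\mathbb K\neq\emptyset$. Extend the $f_0^{(k)}$ to $\mathbb R^n$, take $\psi\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$, and let
\[
f=tf_0^{(1)}+\sum_{k=2}^{m-1}\frac{t^k}{k!}\,\psi(t\langle D\rangle^2)f_0^{(k)}.
\]
By (\ref{eq:fjets}) and Plancherel's theorem, the $j$-th time derivative of the sum is bounded by $C_0$ in $L^\infty H^{s+2-2j}(\mathbb R^n)\cap L^2_\gamma H^{s_1+4-2j}(\mathbb R^n)$. The bounds with positive order already imply $\Vert f\Vert_{\mathbb Y}\leq C_0$. So Lemma \ref{lem:heat} produces an element of $\mathbb K$ when $M\geq C_0$.

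For $\Theta\in\mathbb K$ let $\mathcal S\Theta=1+u$, where $u$ solves (\ref{eq:lin}) with $f=(g-g_0)\nabla\Theta$ and $u(0)=\calt_0-1$. Lemmas \ref{lem:source} and \ref{lem:heat} give $\Vert\mathcal S\Theta\Vert_{\mathbb X}\leq C_0+CT^c$. We fix $M=C_0+1$ and then take $T$ small, so that $\mathcal S$ maps $\mathbb K$ into itself.

For two elements of $\mathbb K$ we have
\[
\dot f=\dot g\nabla\Theta'+(g-g_0)\nabla\dot\Theta,\qquad\nabla\dot\eta^{(2)}=Y\nabla\dot B+\nabla Y^j\nabla_j\dot B-\nabla(\Theta\dot G+\dot\Theta G').
\]
Proposition \ref{prop:diff}, (\ref{eq:tangent}) and (\ref{eq:grad}), in which we use $r-\frac12>\frac12$, give
\[
\Vert\dot g^{(1)}\Vert_{L^\infty H^{r-1}}+\Vert\dot g^{(2)}\Vert_{L^2H^{r-2}}\leq CT^c\Vert\dot\Theta\Vert_*,\qquad\Vert\dot g\Vert_{r-1}+\Vert\dot\Theta\Vert_r\leq Ct\Vert\dot\Theta\Vert_*.
\]
The other factors satisfy
\[
\Vert g-g_0\Vert_{s-1}\leq Ct,\quad\Vert(g^{(1)},\nabla\Theta',\nabla\Theta'^{(1)})\Vert_{s-1}+\Vert g^{(2)}\Vert_{s-2}\leq C,\quad\Vert\nabla\Theta'^{(2)}\Vert_{s-2}\leq C\lambda,
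\]
where $\lambda$ belongs to $\Theta'$. Since $H^{r-1}\cdot H^{s-2}\subset H^{r-2}$, the Leibniz rule, (\ref{eq:small}) and Lemma \ref{lem:heat}(ii) yield
\begin{equation}\label{eq:contr}
\Vert\mathcal S\Theta-\mathcal S\Theta'\Vert_*\leq CT^c\Vert\Theta-\Theta'\Vert_*.
\end{equation}
By weak compactness $\mathbb K$ is complete for this distance. So $\mathcal S$ has a fixed point for small $T$. It satisfies (\ref{eq:heat}), and therefore its flow solves (\ref{eq:LM})--(\ref{eq:IC}). As $D_t^k\calt=\Theta^{(k)}\circ\ell$ and $M$ is now fixed, (\ref{eq:mainest}) follows from Proposition \ref{prop:flow}. By weak continuity the state is admissible at every time.

It remains to prove uniqueness. Any $H^s$ solution satisfies (\ref{eq:heat}) with $g$ and $\nabla\Theta$ in $W^{1,\infty}H^{s-1}$. Hence $\Theta^{(2)}\in L^\infty H^{s-2}$, and Proposition \ref{prop:diff} applies to it. The proof of (\ref{eq:contr}) used membership of $\mathbb K$ only for $\Theta'$. Thus any $H^s$ solution agrees with the constructed one for a short time. Restarting at the last time of agreement, we see that they agree on the whole interval. $\Box$

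\section{Flows with prescribed temperature}\label{sec:flow}

In this section we prove Propositions \ref{prop:flow} and \ref{prop:diff}. We work in the coordinates $\Phi$.

\subsection{The tangential energy}

Let $\Phi$ be a diffeomorphism, $V,V',X$ tangent fields, $\calt$ a positive function and $G'$ a vector function. Put $D_t=\partial_t+V$ and $D_t'=\partial_t+V'$. In a chart, let $J$ be the Jacobian of $\Phi$ with respect to $z$, and let $-\mathbf N$ be the last row of $J(\nabla\Phi)^{-1}$. Thus $\mathbf N\,dz'=N\,dS$ on the boundary of $\Phi(\Omega)$. Define
\[
\fra=-(G'\cdot\nu)(\mathbf N\cdot\nu)\quad\text{on }\Gamma,
\]
and assume that
\begin{equation}\label{eq:coef}
\begin{gathered}
\Vert(V,V',X,\calt)\Vert_s+\Vert\Phi\Vert_{s+1/2}+\Vert G'\Vert_{s-1}+\Vert(\calt^{-1},J^{-1},D_t\calt,D_tJ,XJ)\Vert_{L^\infty}\leq C,\\
\Vert G'\Vert_{s-1/2}+\Vert D_t'\fra\Vert_{L^\infty(\Gamma)}\leq C\lambda.
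\end{gathered}
\end{equation}
Both tangential derivatives and differences of flows will solve a system of the form
\begin{equation}\label{eq:linsys}
\begin{gathered}
D_t\dot v-\calt X\dot B+\calt(\partial\dot q-G_k'\partial\dot\Phi^k)=F_1,\qquad D_t\dot B-X\dot v=F_2,\qquad\divg\dot v=F_3+Z_0,\\
\dot q=0,\qquad\dot\Phi=\nu\dot\varphi+F_4,\qquad\dot v=\nu D_t'\dot\varphi+\dot V\Phi+F_5+Z\qquad\text{on }\Gamma,
\end{gathered}
\end{equation}
where $\dot V$ is a tangent field.

\begin{lemma}\label{lem:tang}
Let $1<r\leq s-1$, and let $\Sigma$ be a bound for
\[
\Vert(\dot v,\dot B,\dot V,F_1,F_2)\Vert_r+\Vert\dot\Phi\Vert_{r+1/2}+\Vert F_3\Vert_{r-1/2}+|(\dot\varphi,F_5)|_r+|\partial_t\dot\varphi|_{r-1}+|F_4|_{r+1/2}.
\]
Put $Q=\delta\dot q-G'\cdot\delta\dot\Phi$ and
\[
E_\tau=\frac12\int\chi^2\big(\calt^{-1}|\delta\dot v|^2+|\delta\dot B|^2\big)J\,dz+\frac12\int_\Gamma\chi^2\fra\,(\delta\dot\varphi)^2dz'.
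\]
Then
\begin{equation}\label{eq:tang}
\frac d{dt}E_\tau=\int\chi^2Q\,\delta Z_0\,J\,dz+\int_\Gamma\chi^2(G'\cdot\nu)\,\delta\dot\varphi\ \mathbf N\cdot\delta Z\,dz'+\mathcal I_\tau,
\end{equation}
where $\int|\mathcal I_\tau||\tau|^{-2r}d\mathfrak m\leq C\Sigma\Sigma_1$ and $\Sigma_1=\lambda\Sigma+\Vert\dot q\Vert_{r+1/2}$.
\end{lemma}
\textit{Proof: }Apply $\delta$ to (\ref{eq:linsys}). We use (\ref{eq:comm}) with $(\kappa,\mu)=(1,r-1)$ for the transport terms, $(\frac12,r-\frac12)$ for the pressure terms, and $(\frac12,r-1)$ for the divergence. Also $\Vert\partial G_k'\,\delta\dot\Phi^k\Vert_0\leq C\lambda\Vert\delta\dot\Phi\Vert_{1/2}$, so this term is $\lambda\Sigma\,O(r)$ by (\ref{eq:diff}). We obtain
\[\begin{gathered}
D_t\delta\dot v-\calt X\delta\dot B+\calt\partial Q=\Sigma_1O(r),\qquad D_t\delta\dot B-X\delta\dot v=\Sigma\,O(r),\\
\divg\delta\dot v=\delta Z_0+\Sigma\,O(r-\tfrac12),\qquad Q=\Sigma_1O(r+\tfrac12).
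\end{gathered}\]
Multiply the first two equations by $\chi^2J\calt^{-1}\delta\dot v$ and $\chi^2J\delta\dot B$, and integrate. The magnetic terms combine to $X(\delta\dot v\cdot\delta\dot B)$, and the tangent fields $V,X$ produce no boundary terms. By (\ref{eq:coef}) and (\ref{eq:CS}), up to terms allowed in $\mathcal I_\tau$, the derivative of the interior part of $E_\tau$ is
\[
\int\chi^2Q\,\delta Z_0\,J\,dz-\int_\Gamma\chi^2Q\ \mathbf N\cdot\delta\dot v\,dz'.
\]
On $\Gamma$ we have $\delta\dot v=\Sigma\,O(r-\frac12)$, and (\ref{eq:commb}) gives $Q=-(G'\cdot\nu)\delta\dot\varphi+\Sigma\,O(r+\frac12)$. In the last equation of (\ref{eq:linsys}), use (\ref{eq:commb}) with $(\kappa,\mu)=(1,r-1)$ for the coefficients $\nu,V'$ and with $(\frac12,r-\frac12)$ for $\nabla\Phi$. This gives
\[
\delta\dot v=\nu D_t'\delta\dot\varphi+(\delta\dot V)\Phi+\delta Z+\Sigma\,O(r).
\]
Since $\delta\dot V$ is tangent, $\mathbf N\cdot(\delta\dot V)\Phi=0$. So the boundary integral consists of the term with $Z$ in (\ref{eq:tang}), allowed terms, and $-\int_\Gamma\chi^2\fra\,\delta\dot\varphi\,D_t'\delta\dot\varphi\,dz'$. By (\ref{eq:coef}), the latter cancels the derivative of the boundary part of $E_\tau$ up to allowed terms. $\Box$

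\subsection{The regularized problem}

Fix $\Theta\in\mathbb K$, extend $\log\Theta$ to $\mathbb R^n$ by a fixed linear extension operator, and let $\ve>0$ be small. The unknowns are $(v,B,\ell)\in H^s(\Omega)$ and $h\in H^{s-1/2}(\Gamma)$. They determine all other quantities as follows. With $\dn$ the outer normal derivative on $\Gamma$, let
\begin{equation}\label{eq:robin}
\Delta_y\varphi=0,\qquad\varphi+\ve\dn\varphi=h\ \text{ on }\Gamma,\qquad\Phi=\mathsf E(y+\varphi\nu),\qquad\xi=y+h\nu.
\end{equation}
Thus $\Phi\in H^{s+1}$, while $\xi$ is not smoothed. Put
\[
V=\mathcal Vv,\quad X=\mathcal VB,\quad\calt=\Theta\circ\ell,\quad d=(\partial_t\log\Theta)\circ\ell,\quad e=(\partial_t^2\log\Theta)\circ\ell.
\]
Let $q$ solve (\ref{eq:press}) with $e$ in place of $D_t\divg v$ and $q|_\Gamma=0$, and let $G=\partial q$. The equations are
\begin{equation}\label{eq:reg}
\begin{gathered}
D_tv-\calt XB=-\calt G+b_1,\qquad D_tB-Xv=-dB+b_2,\qquad D_t\ell=0\qquad\text{in }\Omega,\\
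D_th=\nabla\zeta(\xi)\cdot v\qquad\text{on }\Gamma,
\end{gathered}
\end{equation}
with initial values $(v_0,B_0,\id,h_0)$.

The forces $b_1,b_2$ serve to keep the divergence constraints. To define them, let
\[
w_1=D_t\Phi-v,\qquad w_2=X\Phi-B,
\]
where $\partial_t\Phi$ is computed from (\ref{eq:robin}) and the last equation of (\ref{eq:reg}). Let
\[
R_1=\partial_i(\calt w_2^k)\partial_kB^i-\partial_iw_1^k\partial_kv^i,\qquad R_2=w_2\cdot\partial d+\partial_iw_2^k\partial_kv^i-\partial_iw_1^k\partial_kB^i.
\]
With the operator $\mathcal B$ of Lemma \ref{lem:smooth}, we set $b_j=-J^{-1}\nabla\Phi\,\mathcal B(JR_j)$. By (\ref{eq:piola}),
\begin{equation}\label{eq:bj}
b_j|_\Gamma=0,\qquad\divg b_j+R_j=\frac1{J|\Omega|}\int_\Omega JR_j\,dy.
\end{equation}

For fixed $\ve$ the system (\ref{eq:reg}) loses no derivatives. By Lemmas \ref{lem:V} and \ref{lem:ell}, on bounded sets of states the coefficients $V,X,\calt$ are bounded in $H^s$. The interior right sides are bounded in $H^{s-1}$, and by a multiple of $\lambda$ in $H^s$. The last right side is bounded in $H^{s-1/2}(\Gamma)$. Freeze the coefficients and the right sides, and solve by Lemma \ref{lem:hyp}. For a short time this maps into itself the set of states with the given initial value which obey suitable bounds in $L^\infty(H^s\times H^{s-1/2})$ and $W^{1,\infty}(H^{s-1}\times H^{s-3/2})$. This set is convex and compact in $C_tL^2$. The map has closed graph, because one can pass to the limit in the linear equations.

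Schauder's theorem now gives a solution, which is continuous in $H^s\times H^{s-1/2}$. It can be continued as long as
\begin{equation}\label{eq:boot}
\begin{gathered}
\Vert(v,B,\ell)\Vert_s+|\varphi|_s+\ve^{1/2}|\varphi|_{s+1/2}\leq K,\\
\max\{\sup|h|,\Lip(\Phi-\id)\}\leq1-\tfrac12\epsilon_0,\qquad\Vert\ell-\id\Vert_{C^1}\leq\tfrac12c_*,
\end{gathered}
\end{equation}
where $c_*$ is as in Lemma \ref{lem:compos}. Since $V$ is tangent, $\ell$ is a diffeomorphism of $\overline\Omega$. We have $D_t\calt=\calt d$, $D_td=e$ and $d|_\Gamma=0$.

\subsection{Uniform estimates}

We assume (\ref{eq:boot}) and improve it on an interval independent of $\ve$. Until $K$ is chosen, $C$ may depend on $K$, but $C_0$ does not. No constant depends on $\ve$. By (\ref{eq:robin}) and Lemma \ref{lem:V},
\[
\Vert(\varphi,\Phi)\Vert_{s+1/2}+\ve^{1/2}\Vert(\varphi,\Phi)\Vert_{s+1}+|h|_{s-1/2}+\Vert(V,X)\Vert_s\leq C.
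\]
At $t=0$, Lemma \ref{lem:smooth} gives
\begin{equation}\label{eq:init}
|\varphi|_s+\ve^{1/2}|\varphi|_{s+1/2}\leq C_0,\qquad\Vert\Phi-\Phi_0\Vert_s\leq C_0\ve^{1/2}.
\end{equation}

\begin{lemma}\label{lem:w}
We have $D_t\xi=v$ and $X\xi=B$ on $\Gamma$. For $D\in\{D_t,X\}$ and $j=1,2$,
\begin{gather}
\Vert D\varphi\Vert_s+\ve|D\dn\varphi|_{s-1/2}\leq C,\label{eq:Dphi}\\
\Vert(w_j,b_j)\Vert_s\leq C,\qquad\Vert(w_j,b_j)\Vert_{s-1}+\Vert R_j\Vert_{s-2}\leq C\ve.\label{eq:w}
\end{gather}
\end{lemma}
\textit{Proof: }On $\Gamma$ we have $D_ty=DP(\xi)v$ and $D_th=\nabla\zeta(\xi)\cdot v$, which means $D_t\xi=v$. Next, $DP(\xi)(B-X\xi)=0$, so $B-X\xi=a\nu$ with a scalar $a$. It vanishes initially, because $B_0$ is tangent to $\partial\mathcal D_0$. Since $D_tB=Xv$ on $\Gamma$, we get $D_t(a\nu)=-[D_t,X]\xi$. The field $[D_t,X]$ is bounded and tangent to $\Gamma$. Taking the component normal to $\xi(\Gamma)$ we find $|D_ta|\leq C|a|$, and so $a=0$.

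It follows that $|Dh|_{s-1/2}\leq C$ for both choices of $D$. Now
\[
\Delta_yD\varphi=[\Delta_y,D]\varphi,\qquad(1+\ve\dn)D\varphi=Dh+\ve[\dn,D]\varphi\ \text{ on }\Gamma.
\]
The two commutators are bounded in $H^{s-2}(\Omega)$ and $H^{s-3/2}(\Gamma)$. Lemma \ref{lem:smooth} and the identity $\ve D\dn\varphi=Dh-D\varphi$ give (\ref{eq:Dphi}). In particular $|D\dn\varphi|_{s-3/2}\leq C$.

By (\ref{eq:Vdef}) the $w_j$ are harmonic, and their traces are $D(\Phi-\xi)=-\ve D(\nu\dn\varphi)$. This proves the bounds for $w_j$. Consequently $\Vert R_j\Vert_{s-1}\leq C$, $\Vert R_j\Vert_{s-2}\leq C\ve$ and $\Vert b_j\Vert_{s-1}\leq C\ve$. Finally, by (\ref{eq:moser}),
\[
\Vert b_j\Vert_s\leq C\Vert R_j\Vert_{s-1}+C(1+\Vert\Phi\Vert_{s+1})\Vert R_j\Vert_{s-2}\leq C.\qquad\Box
\]

\begin{lemma}\label{lem:q}
We have
\begin{equation}\label{eq:q}
\Vert q\Vert_s\leq C,\qquad\Vert q\Vert_{s+1/2}+\ve^{1/2}\Vert q\Vert_{s+1}+\Vert D_tq\Vert_{s_0}\leq C\lambda.
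\end{equation}
For small $T$ and $\ve$, the inequalities in the second line of (\ref{eq:boot}) are strict, $-\partial_Nq\geq\epsilon_0/2$, $C_0^{-1}\leq\fra\leq C_0$ (with $G'=G$), and
\begin{equation}\label{eq:low}
\Vert(\Phi,\ell)\Vert_s+\Vert(v,B)\Vert_{s-1/2}+\Vert d\Vert_{s-1}\leq C_0.
\end{equation}
\end{lemma}
\textit{Proof: }We have $\Vert e\Vert_{s-2}\leq C$ and $\Vert e\Vert_{s-1}\leq C\lambda$, so the bounds for $q$ follow from Lemma \ref{lem:ell}. Then (\ref{eq:reg}) gives $\Vert\partial_t(v,B,\Phi)\Vert_{s-1}+|\partial_th|_{s-3/2}\leq C$, and Lemma \ref{lem:hyp} gives $\Vert\ell-\id\Vert_s\leq CT$. By interpolation and (\ref{eq:init}) we obtain (\ref{eq:low}) and the strict inequalities.

To estimate $D_tq$, compose the pressure equation with $\ell^{-1}$, so that $D_t$ becomes $\partial_t$. Since $D_t\Phi=v+w_1$ is bounded in $H^s$, the coefficient matrix is bounded in $W^{1,\infty}H^{s-1}$. The time derivative of the right side is bounded by $C\lambda$ in $H^{s_0-2}$. Lemma \ref{lem:ell} completes the proof of (\ref{eq:q}).

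Hence $|D_tG|\leq C\lambda$, and $G$ changes by at most $CT^c$ along trajectories. By (\ref{eq:init}), $G(0)$ tends uniformly to the pressure gradient of the data as $\ve\to0$. As $G=(\partial_Nq)N$ on $\Gamma$, we get $\epsilon_0/2\leq-\partial_Nq\leq C_0$. Finally $\mathbf N\cdot\nu$ is the Jacobian of $(y,\tau)\mapsto y+\tau\nu$ at $\tau=\varphi$, which is a smooth positive function of $(z',\varphi)$. Here $|\varphi|\leq\sup|h|$ by the maximum principle. This gives the bounds for $\fra$. $\Box$

\begin{lemma}\label{lem:divcurl}
For small $T$,
\[
\Vert(\divg v-d,\divg B)\Vert_{s-1}\leq C\ve^{1/2},\qquad\Vert(\curl v,\curl B)\Vert_{s-1}\leq C_0.
\]
\end{lemma}
\textit{Proof: }Let $\alpha=\divg v-d$. Take the divergence of (\ref{eq:reg}), and use (\ref{eq:piola}) with $D_t\Phi=v+w_1$ and $X\Phi=B+w_2$. By the definition of $q$,
\[
D_t\alpha-\calt X\divg B=\divg b_1+R_1,\qquad D_t\divg B-X\alpha=-d\divg B+\divg b_2+R_2.
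\]
We have $\Vert\divg b_j+R_j\Vert_{s-1}\leq C\ve$ by (\ref{eq:bj}) and (\ref{eq:w}). The initial values have norm at most $C_0\ve^{1/2}$ by (\ref{eq:init}). So Lemma \ref{lem:hyp} gives the first bound. Similarly,
\begin{equation}\label{eq:curl}
D_t\curl v-\calt X\curl B=\curl b_1+S_1,\qquad D_t\curl B-X\curl v=\curl b_2+S_2,
\end{equation}
where $S_1,S_2$ are smooth functions of $\Phi,v,B,w_1,w_2,\calt,d,q$ and their first spatial derivatives. The right sides are bounded by $C$ in $H^{s-1}$, and the second bound follows. $\Box$

\begin{lemma}\label{lem:top}
Let $r=s-1$, and let a dot denote a tangential derivative $\nabla_j$, $j<n$, in a chart. For small $T$,
\[
[\chi\delta\dot v]_r+[\chi\delta\dot B]_r+[\chi\delta\dot\varphi|_\Gamma]_r+\ve^{1/2}[\chi\delta\nabla\dot\varphi]_r\leq C_0.
\]
\end{lemma}
\textit{Proof: }With $V'=V$ and $G'=G$, condition (\ref{eq:coef}) holds by Lemmas \ref{lem:w} and \ref{lem:q}. Differentiate (\ref{eq:reg}), $\divg v=d+\alpha$ and $v=D_t\Phi-w_1$. We get (\ref{eq:linsys}) with $Z_0=\dot\alpha$, $Z=-\dot w_1$ and
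\[\begin{gathered}
F_1=-\dot Vv+(\dot\calt X+\calt\dot X)B-\dot\calt G+\dot b_1,\qquad F_2=-\dot VB+\dot Xv-\dot dB-d\dot B+\dot b_2,\\
F_3=\dot d+\partial_i\dot\Phi^k\partial_kv^i,\qquad F_4=\dot y+\varphi\dot\nu,\qquad F_5=\dot\varphi\,V\nu+D_tF_4.
\end{gathered}\]
Thus $\Sigma\leq C$ and $\Sigma_1\leq C\lambda$. Call a term harmless if the integral of its absolute value against $|\tau|^{-2r}d\mathfrak m$ is at most $C\lambda$. The first integral in (\ref{eq:tang}) is harmless, because (\ref{eq:q}) and Lemma \ref{lem:divcurl} give
\[
Q=\lambda\ve^{-1/2}O(r+1),\qquad\delta Z_0=\ve^{1/2}O(r-1).
\]

We turn to the second integral. Put $u=\delta\dot\varphi$ and $W=D_t\dn\varphi$. On $\Gamma$ we have $-w_1=\ve\nu W+\ve(V\nu)\dn\varphi$. Hence $|Z-\ve\nu\dot W|_{r-1/2}\leq C\ve^{1/2}$, and $\ve|\dot W|_{r-1/2}\leq C$ by (\ref{eq:Dphi}). By (\ref{eq:commb}),
\[
\delta Z=\ve\nu\,\delta\dot W+\ve^{1/2}O(r-\tfrac12)+O(r)\quad\text{on }\Gamma.
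\]
On $\Gamma$ the function $u$ is both $O(r)$ and $\ve^{-1/2}O(r+\frac12)$. So, up to harmless terms, the second integral is
\[
I=-\ve\int_\Gamma\chi^2\fra\,u\,\delta\dot W\,dz'.
\]

We write $I$ as an interior integral. In the chart, $\Delta_y\varphi=0$ reads $\nabla_i\Pi^i=0$, where $\Pi^i=\mathsf g^{ik}\nabla_k\varphi$ and $\mathsf g$ is smooth, symmetric and positive. On $\Gamma$ we have $\dn\varphi=-\Pi^n$. Put $W^i=D_t\Pi^i$. Then $\nabla_iW^i=\nabla_iV^k\nabla_k\Pi^i$, so by (\ref{eq:Dphi}),
\[
\Vert W^i\Vert_{s-1}+\ve^{1/2}\Vert\nabla_iW^i\Vert_{s-1}\leq C.
\]
Extend $\nu$ smoothly, and extend $\fra$ by $\max\{C_0^{-1},-(G\cdot\nu)(\mathbf N\cdot\nu)\}$. Then $\fra\leq C_0$, $|D_t\fra|\leq C\lambda$ and $|\nabla\fra|\leq C\lambda\ve^{-1/2}$. By the divergence theorem,
\[
I=-\ve\int\chi^2\fra\,\nabla_iu\,\delta\dot W^i\,dz-\ve\int u\,\big\{\nabla_i(\chi^2\fra)\,\delta\dot W^i+\chi^2\fra\,\delta\nabla_i\dot W^i\big\}dz.
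\]
The last integral is harmless, since $u=\ve^{-1/2}O(r+1)$ in $\Omega$ and the bracket is $\lambda\ve^{-1/2}O(r-1)$. For the first, note that $\Vert\dot W^i-\mathsf g^{ik}D_t\nabla_k\dot\varphi\Vert_r\leq C\ve^{-1/2}$ and $\Vert(\nabla^2\dot\varphi,D_t\nabla\dot\varphi)\Vert_{r-1}\leq C\ve^{-1/2}$. So (\ref{eq:comm}) with $(\kappa,\mu)=(1,r-1)$ gives
\[
\delta\dot W^i=\mathsf g^{ik}D_t\nabla_ku+\ve^{-1/2}O(r).
\]
As $\nabla u=\ve^{-1/2}O(r)$, we conclude that
\[
\frac d{dt}\Big(E_\tau+\frac\ve2\int\chi^2\fra\,\mathsf g^{ik}\nabla_iu\nabla_ku\,dz\Big)
\]
is harmless. Integrate in $t$ and against $|\tau|^{-2r}d\mathfrak m$. By (\ref{eq:init}) and (\ref{eq:small}) the result is at most $C_0+CT^c$. $\Box$\\[2mm]
\textit{Proof of Proposition \ref{prop:flow}: }Apply (\ref{eq:recover}) to $\dot\varphi|_\Gamma$, $\nabla\dot\varphi$, $\dot v$ and $\dot B$, and sum over the charts and over $j<n$. Lemma \ref{lem:top} and (\ref{eq:low}) give
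\[
|\varphi|_s\leq C_0,\qquad\ve|\varphi|_{s+1/2}^2\leq C_0\ve^{1/2}|\varphi|_{s+1/2},\qquad|(v,B)|_{s-1/2}^2\leq C_0\Vert(v,B)\Vert_s.
\]
With Lemma \ref{lem:divcurl} and (\ref{eq:hodge}), the first quantity in (\ref{eq:boot}) is at most $C_0$ for small $T$ and $\ve$. We choose $K=2C_0$ and then $T$. By continuity, (\ref{eq:boot}) holds on $[0,T]$ for all small $\ve$.

Along a sequence $\ve\to0$, the functions $v,B,\ell,\Phi,q$ converge in $C([0,T];C^1)$, and $V,X$ converge weakly. In the limit $\varphi|_\Gamma=h$, $w_j=b_j=0$, $\divg v=d$ and $\divg B=0$. Thus $D_t\Phi=v$ and $X\Phi=B$ with tangent fields $V,X$. This gives the first two conditions in (\ref{eq:BC}), and (\ref{eq:reg}) becomes the required system. The bounds pass to the limit. $\Box$

\subsection{Estimates of differences}

\textit{Proof of Proposition \ref{prop:diff}: }Now $r=\min\{\frac54,s-1\}$, dots denote differences, and $\lambda$ belongs to $\Theta'$. Put
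\[
A=\sup_{[0,T]}\big(|\dot h|_r+\Vert(\dot v,\dot B)\Vert_r\big),\qquad\Sigma=A+\Vert\dot\Theta\Vert_*.
\]
Lemma \ref{lem:V} and $D_th=\nabla\zeta(\xi)\cdot v$ give $\Vert(\dot V,\dot X)\Vert_r+\Vert\dot\Phi\Vert_{r+1/2}+|\partial_t\dot h|_{r-1}\leq C\Sigma$. We have $D_t\dot\ell=-\dot V\ell'$, and $\ell^{-1}$ is the flow map of $V$. So Lemmas \ref{lem:hyp} and \ref{lem:compos} yield, with $d=\divg v$ and $e=D_td$,
\begin{equation}\label{eq:dl}
\begin{gathered}
\Vert(\dot\ell,\ \ell^{-1}-\ell'^{-1},\ \dot\calt)\Vert_r\leq Ct\Sigma,\qquad\Vert\dot d\Vert_r\leq C\Sigma,\qquad\Vert\dot d\Vert_{r-1}\leq CT^c\Sigma,\\
\Vert\dot e\Vert_0\leq C\Vert\dot\Theta^{(2)}\Vert_0+C(1+t\lambda)\Sigma.
\end{gathered}
\end{equation}
Since $r-2<0<r-1$, interpolation gives $\Vert\dot\Theta^{(2)}\Vert_{L^2L^2}\leq CT^c\Sigma$. Let $\mathcal P$ be the right side of (\ref{eq:press}). Then
\[
-\nabla\cdot(\calt g\nabla\dot q)=\nabla\cdot\big((\calt g-\calt'g')\nabla q'\big)+J\dot{\mathcal P}+\dot J\mathcal P'.
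\]
The right side is bounded by $C(\Sigma+\Vert\dot e\Vert_0)$ in $\calh^{r-3/2}$. By Lemma \ref{lem:ell} and (\ref{eq:small}),
\begin{equation}\label{eq:dq}
\Vert\dot q\Vert_{L^2H^{r+1/2}}\leq CT^c\Sigma.
\end{equation}

We have the exact identities $\partial_i-\partial_i'=-\partial_i\dot\Phi^k\,\partial_k'$ and $\dot v=D_t'\dot\Phi+\dot V\Phi$. Hence $\dot G=\partial\dot q-G_k'\partial\dot\Phi^k$, and (\ref{eq:linsys}) holds with $\dot\varphi=\dot h$, with $Z_0,Z,F_4$ equal to zero, and with
\[\begin{gathered}
F_1=-\dot Vv'+(\calt X-\calt'X')B'-\dot\calt G',\qquad F_2=-\dot VB'+\dot Xv'-dB+d'B',\\
F_3=\dot d+\partial_i\dot\Phi^k\partial_k'v'^i,\qquad F_5=\dot h\,V'\nu.
\end{gathered}\]
Since $r\leq s-1$, these terms are bounded by $C\Sigma$ in the norms of Lemma \ref{lem:tang}. The factor $\mathbf N\cdot\nu$ in $\fra$ is a smooth positive function of $(z',h)$, so it is Lipschitz in $(t,z')$. The other factor involves only the primed flow. Thus $\fra\geq C^{-1}$ and (\ref{eq:coef}) holds. As $E_\tau(0)=0$, Lemma \ref{lem:tang} and (\ref{eq:dq}) give
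\[
[\chi\delta\dot v]_r+[\chi\delta\dot B]_r+[\chi\delta\dot h]_r\leq CT^c\Sigma.
\]

Integrating $\partial_t(\dot v,\dot B,\dot h)$ in $H^{r-1}$ and interpolating, we also get
\[
\Vert(\dot v,\dot B)\Vert_{r-1/2}+|\dot h|_{r-1/2}+\Vert\dot\Phi\Vert_r\leq CT^c\Sigma.
\]
With (\ref{eq:dl}) this gives $\Vert\divg(\dot v,\dot B)\Vert_{r-1}\leq CT^c\Sigma$. Next subtract the two systems (\ref{eq:curl}), in which now $b_j=w_j=0$. The resulting right sides are bounded by $C(\Sigma+\Vert\dot q\Vert_r)$ in $H^{r-1}$; for terms such as $\dot V\curl'v'$ we use $H^r\cdot H^{s-2}\subset H^{r-1}$. Lemma \ref{lem:hyp} then gives $\Vert\curl(\dot v,\dot B)\Vert_{r-1}\leq CT^c\Sigma$.

By (\ref{eq:recover}) and (\ref{eq:hodge}) we conclude that $A\leq CT^c\Sigma$. So $A\leq CT^c\Vert\dot\Theta\Vert_*$ for small $T$, and the bound for $\dot G$ follows from (\ref{eq:dq}). By Lemma \ref{lem:compos} and (\ref{eq:dl}), passing to Lagrangian coordinates adds $Ct\Sigma$ to the bounds for $\dot v,\dot B$ and $Ct\lambda\Sigma$ to that for $\dot G$. Both are allowed, by (\ref{eq:small}). $\Box$

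\section{Proof of Theorem \ref{thm:cont}}

We use a device of Koch and Tzvetkov \cite{KT}: a uniform bound in a slightly stronger norm, adapted to the data, implies continuity. Let $\vartheta=\min\{\frac14,s-2\}$. A \emph{weight} is a nondecreasing function $\omega$ on $(0,\infty)$ such that $\omega=1$ on $(0,1]$ and $x^{-\vartheta}\omega(x)$ is nonincreasing.

For the couple $(H^\mu,H^{\mu+\vartheta})$, let $S$ be the positive self-adjoint operator in $H^\mu$ with $\Vert u\Vert_{\mu+\vartheta}=\Vert S^\vartheta u\Vert_\mu$. Let $H^\mu_\omega$ have the norm $\Vert\omega(S)u\Vert_\mu$. Define $\calh^\mu_\omega$ and $H_\omega^\mu(\Gamma)$ in the same way, and let $\mathcal E_{s,\omega}$ be the corresponding energy. The function $x\mapsto\omega(x^{1/2\vartheta})^2$ is quasiconcave. Therefore this construction is an interpolation method for Hilbert couples, with a constant independent of $\omega$; see \cite[Theorem 2.7]{MM} and \cite{Ameur}. On $\mathbb R^n$ it gives the norm $\Vert\omega(\langle D\rangle)u\Vert_{H^\mu}$.

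\begin{lemma}\label{lem:weight}
There are $T,C_0$, depending only on $(\Omega,\nu,s,\epsilon_0,E_0)$, with the following property. If the data in Theorem \ref{thm:main} satisfy $\mathcal E_{s,\omega}(0)\leq2E_0$ for some weight $\omega$, then $\mathcal E_{s,\omega}+\Vert q\Vert_{H^s_\omega}\leq C_0$ on $[0,T]$.
\end{lemma}
\textit{Proof: }Replace the Sobolev norms in $\mathbb X$, $\mathbb Y$, $\lambda$ and Proposition \ref{prop:flow} by the weighted ones, and replace $d\mathfrak m$ by $\omega(1/|\tau|)^2d\mathfrak m$. We check that the tools used to prove $\mathcal S\mathbb K\subset\mathbb K\neq\emptyset$ remain valid, uniformly in $\omega$.

(a) The trace and extension theorems, (\ref{eq:grad}), (\ref{eq:spec}) and Lemma \ref{lem:smooth} are linear statements which also hold $\vartheta$ derivatives higher. They follow by interpolation. So do Lemma \ref{lem:ell} for $\mu\leq2$, and (\ref{eq:tangent}), Lemma \ref{lem:compos}(i) and Lemma \ref{lem:hyp} for $\mu\leq s-1$. The transport estimate on $\Gamma$ follows in this way at the order $s-\frac32$.

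(b) In Bony's decomposition of a product, and in Meyer's decomposition of $F(u)$, each piece is linear in the factor of highest frequency, which alone carries the weight. This gives (\ref{eq:moser}), (\ref{eq:freeze}), and (\ref{eq:prod}) for $\mu>-\frac12$. For $\mu\leq-\frac12$, interpolate (\ref{eq:prod}) in the factor of lower order.

(c) The remaining orders in Lemmas \ref{lem:compos}(i) and \ref{lem:hyp} reduce to (a) and (b) after one differentiation. The remaining orders in Lemma \ref{lem:ell} use only (b) and estimates for smooth coefficients.

(d) Inequalities (\ref{eq:diff}) and (\ref{eq:recover}) follow from Plancherel's theorem as before. In the proof of (\ref{eq:comm}) and (\ref{eq:commb}), the weight falls on the factor to which (\ref{eq:diff}) is applied.

Hence the weighted set $\mathbb K_\omega$ is nonempty and invariant under $\mathcal S$, with $M,T$ independent of $\omega$. It is closed for $\Vert\cdot\Vert_*$, and (\ref{eq:contr}) is used without weight. So the fixed point lies in $\mathbb K_\omega$. $\Box$\\[2mm]
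\textit{Proof of (i) and (ii): }A convergent sequence in a Hilbert space has uniformly small spectral tails. So for a convergent sequence of data there is an unbounded weight with $\mathcal E_{s,\omega}(0)\leq2E_0$ along the whole sequence. The weighted spaces then embed compactly in the unweighted ones.

The functions $h,v,B,\ell$, and $q,\Theta^{(k)}$ ($k\leq m-1$) in Lagrangian coordinates, are equicontinuous in time with values in $L^2$. Indeed, their time derivatives are bounded in $L^2_\gamma L^2$. By Lemma \ref{lem:weight} and the Arzel\`a--Ascoli theorem, $q$ and the quantities in (\ref{eq:Es}) are continuous in the unweighted norms, and they form a precompact sequence for uniform convergence. Every limit is an $H^s$ solution with the limiting data. By uniqueness the whole sequence converges. A constant sequence gives (i). $\Box$\\[2mm]
\textit{Proof of (iii): }First let $\bar s\leq s+\vartheta$. Take $\omega(x)=\max\{1,(x/x_0)^{\bar s-s}\}$, with $x_0$ so large that $\mathcal E_{s,\omega}(0)\leq2E_0$. The weighted spaces are then the usual ones, $\bar s-s$ derivatives higher. So Lemma \ref{lem:weight} bounds $\mathcal E_{\bar s}$ on $[0,T]$. If $\lceil\bar s/2\rceil>\lceil s/2\rceil$, the additional term in $\mathcal E_{\bar s}$ has order less than $\frac12$, and it is bounded by the remark in section \ref{sec:time}.

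For larger $\bar s$, we now know that $\mathcal E_{s+\vartheta}$ is bounded and that $(\mathrm N_{\epsilon_0/2})$ holds on $[0,T]$. We can therefore apply the previous case at the order $s+\vartheta$ on finitely many consecutive intervals which cover $[0,T]$. Since $\vartheta$ is nondecreasing in $s$, we reach $\bar s$ in finitely many such steps. $\Box$\\[2mm]
\textit{Proof of Corollary \ref{cor:buc}: }After lowering $s$ slightly, $s-\frac12$ is not an even integer. The hypotheses then give a uniform bound for $\mathcal E_s$ at all times at which the state is admissible. So Theorems \ref{thm:main} and \ref{thm:cont}(iii) can be applied repeatedly from $t=0$ with a fixed time step. $\Box$

\appendix

\section{Sobolev inequalities}\label{app:A}

We collect standard facts; see \cite{BCD,LM,IKT}. The spaces $\calh^\mu$ form an interpolation scale, and $\calh^\mu=H^\mu$ for $|\mu|<\frac12$.

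\begin{lemma}
(i) If $a+b\geq0$, $-1\leq\mu\leq\min\{a,b\}$ and $\mu<a+b-\frac n2$, then
\begin{equation}\label{eq:prod}
\Vert fu\Vert_\mu\leq C\Vert f\Vert_a\Vert u\Vert_b.
\end{equation}
For $\mu>0$ and smooth $F$,
\begin{equation}\label{eq:moser}
\Vert fu\Vert_\mu\leq C(\Vert f\Vert_{L^\infty}\Vert u\Vert_\mu+\Vert f\Vert_\mu\Vert u\Vert_{L^\infty}),\qquad\Vert F(u)\Vert_\mu\leq C(\Vert u\Vert_{L^\infty})(1+\Vert u\Vert_\mu).
\end{equation}
The same holds on $\Gamma$ with $n-1$ in place of $n$.\\
(ii) The following maps are bounded:
\begin{equation}\label{eq:grad}
\begin{gathered}
\nabla:H^\mu\to H^{\mu-1}\quad(\mu>\tfrac12),\qquad\nabla:\calh^\mu\to H^{\mu-1}\quad(\mu\geq0),\\
\nabla\cdot\,:H^{\mu-1}\to\calh^{\mu-2}\quad(0\leq\mu<\tfrac52).
\end{gathered}
\end{equation}
If $Y\in H^{s-1}$ is tangent to $\Gamma$, then
\begin{equation}\label{eq:tangent}
\Vert Yf\Vert_{\mu-1}\leq C\Vert Y\Vert_{s-1}\Vert f\Vert_\mu,\qquad0\leq\mu\leq s.
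\end{equation}
\end{lemma}
\textit{Proof: }Only our convention on negative orders needs comment. Inequality (\ref{eq:prod}) bounds $\int_\Omega fu\phi$ with orders $a,b,-\mu$, of which at most one is negative. If one is, apply the usual multiplication theorem to the other two factors. Otherwise use the H\"older and Sobolev inequalities. The second map in (\ref{eq:grad}) and (\ref{eq:tangent}) are clear for $\mu\geq1$. For $\mu=0$ they follow from an integration by parts without boundary term, and then we interpolate. For $\mu\leq2$ the third map is minus the adjoint of the second. $\Box$

\begin{lemma}\label{lem:compos}
There is $c_*>0$ with the following property. Let $\ell,\ell'$ be bounded in $H^s$ and within $c_*$ of the identity in $C^1$. Functions are extended to $\mathbb R^n$ when necessary.\\
(i) $\Vert f\circ\ell\Vert_\mu\leq C\Vert f\Vert_\mu$ for $0\leq\mu\leq s$. If $\ell$ is a diffeomorphism of $\overline\Omega$, the same holds in $\calh^\mu$ and for $\ell^{-1}$.\\
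(ii) $\Vert f\circ\ell-f\circ\ell'\Vert_\mu\leq C\Vert f\Vert_{a+1}\Vert\ell-\ell'\Vert_b$ for $a,b,\mu\in[0,s]$ as in (\ref{eq:prod}).
\end{lemma}
Part (ii) follows from (i) and (\ref{eq:prod}) by integrating $\nabla f$ along the segment from $\ell'$ to $\ell$.

\section{Elliptic and hyperbolic estimates}

\begin{lemma}\label{lem:ell}
Let $a\in H^{s-1}$ be a symmetric and uniformly positive matrix. Then $L=\nabla\cdot a\nabla$ is an isomorphism $\calh^\mu\to\calh^{\mu-2}$ for $0\leq\mu\leq2$, and $\calh^\mu\to H^{\mu-2}$ for $2\leq\mu\leq s$. For $u\in\calh^s$,
\[
\Vert u\Vert_\mu\leq C(\Vert Lu\Vert_{\mu-2}+\Vert a\Vert_{\mu-1}\Vert u\Vert_s),\qquad s\leq\mu\leq s+1.
\]
The constants depend only on $\Omega,\mu,s$, $\Vert a\Vert_{s-1}$ and the ellipticity. Moreover, for vector functions,
\begin{equation}\label{eq:hodge}
\Vert u\Vert_\mu\leq C(\Vert\Phi\Vert_s,\inf J)\big(\Vert\divg u\Vert_{\mu-1}+\Vert\curl u\Vert_{\mu-1}+|u|_{\mu-1/2}\big),\qquad1\leq\mu\leq s.
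\end{equation}
\end{lemma}
\textit{Proof: }The case $\mu=1$ is the Lax--Milgram theorem. For $\mu\geq2$ one freezes the coefficient on small patches, using that $a$ is H\"older continuous. The error is estimated by (\ref{eq:moser}) when $\mu>s$. When $\mu\leq s$ it is estimated by the paraproduct inequality
\begin{equation}\label{eq:freeze}
\Vert fw\Vert_{\mu-1}\leq C\Vert f\Vert_{L^\infty}\Vert w\Vert_{\mu-1}+C\Vert f\Vert_{s-1}\Vert w\Vert_{\mu-1-c},
\end{equation}
valid for small $c>0$. Lower order norms are absorbed by interpolation with the $H^1$ bound, and surjectivity follows by the continuity method. The case $\mu=0$ is dual to $\mu=2$, and the orders between them follow by interpolation. For (\ref{eq:hodge}), each component of $\Delta u$ is the Eulerian divergence of a linear expression in $\divg u$ and $\curl u$. Use (\ref{eq:piola}), and apply the first part to $u-\mathsf E(u|_\Gamma)$. $\Box$

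\begin{lemma}\label{lem:smooth}
(i) Let $0<\ve\leq1$. If $u+\ve\dn u=f_1+\ve f_2$ on $\Gamma$, then
\[
\Vert u\Vert_s\leq C(\Vert\Delta_yu\Vert_{s-2}+|f_1|_{s-1/2}+|f_2|_{s-3/2}).
\]
The solution of (\ref{eq:robin}) satisfies $|\varphi|_s+\ve^{1/2}|\varphi|_{s+1/2}+\ve^{-1/2}|\varphi-h|_{s-1/2}\leq C|h|_s$. The constants do not depend on $\ve$.\\
(ii) There is a linear operator $\mathcal B$, bounded from $H^\mu$ to $\calh^{\mu+1}$ for all $\mu\geq0$, with $\nabla\cdot\mathcal Bf=f-|\Omega|^{-1}\int_\Omega f$.
\end{lemma}
\textit{Proof: }(i) Subtracting a solution of the Dirichlet problem, we may assume that $u$ is harmonic. Then $u|_\Gamma=(1+\ve\Lambda)^{-1}(f_1+\ve f_2)$, where $\Lambda=\dn\mathsf E$ is nonnegative, self-adjoint and elliptic of order one. Both claims follow from the spectral theorem.\\
(ii) Let $\mathcal Bf$ be the velocity in the Stokes problem with this divergence, zero force and zero boundary values; see \cite[Chapter IV]{Galdi}. $\Box$

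\begin{lemma}\label{lem:hyp}
Let $V,X,\log\calt$ be bounded in $L^\infty H^s$, with $V,X$ tangent to $\Gamma$ and $\partial_t\calt$ bounded. For $0\leq\mu\leq s$ the system
\[
(\partial_t+V)U_1-\calt XU_2=F_1,\qquad(\partial_t+V)U_2-XU_1=F_2,
\]
with $U(0)\in H^\mu$ and $F\in L^1H^\mu$, has a unique solution in $L^\infty L^2$. It is continuous in $H^\mu$, and
\[
\Vert U(t)\Vert_\mu\leq C_0e^{Ct}\Big(\Vert U(0)\Vert_\mu+\int_0^t\Vert F\Vert_\mu\Big),
\]
where $C_0$ depends only on $\Omega,s$ and $\sup|\log\calt|$. The same holds for the transport equation on $\Gamma$ with $0\leq\mu\leq s-\frac12$.
\end{lemma}
\textit{Proof: }Extend $V,X,\log\calt$ and the data to $\mathbb R^n$. The system has the Lipschitz symmetrizer $\operatorname{diag}(\calt^{-1},1)$, so the theory of symmetric hyperbolic systems \cite{Kato,BCD} gives existence and the estimate. Since $V,X$ are Lipschitz and tangent, the extension by zero of a solution in $\Omega$ is a solution in $\mathbb R^n$. This gives uniqueness. $\Box$

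\end{document}
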